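# INCONSISTENCY OF COMPLETE LINKAGE, AVERAGE LINKAGE, AND WARD'S METHOD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete linkage, average linkage and Ward's method are standard tools of hierarchical clustering, but it has not been known whether their clusters settle down as the sample grows. We show that they do not, already for the uniform distribution on an interval. Any given gap between $n$ uniform observations separates two of the final $k$ clusters with probability $O(k/n)$, so the cut points stay random in the limit. Convergence also fails for a set of distributions that is dense in total variation among the atomless ones. For positive Lipschitz densities, no cut point can converge at a polynomial rate. The proofs rest on a locality theorem for the merging process that holds uniformly over all scales.

## 1 Introduction

Agglomerative methods build a hierarchy of clusters by repeatedly merging the two least dissimilar groups of observations. The most common choices of dissimilarity are complete linkage, average linkage and the criterion of Ward (1963). A minimal requirement for interpreting the result is that large samples from the same population give similar clusters (von Luxburg and Ben-David, 2005). This does not presuppose any notion of "true" clusters. It only asks that the method estimate something.

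Earlier work falls into two groups. The first establishes population limits for other methods: $k$-means (Hartigan, 1978; Pollard, 1981, 1982), single linkage (Hartigan, 1981; Carlsson and Mémoli, 2010), spectral clustering (von Luxburg et al., 2008), and univariate convex clustering, which is itself agglomerative (Radchenko and Mukherjee, 2017). The second concerns the three methods treated here. Hartigan (1977, 1981, 1985) found that complete and average linkage fail to recover high-density clusters. The suspicion that the top of such a tree is largely a product of chance goes back to his discussions. Carlsson and Mémoli (2010) showed instability under perturbation of particular data sets, and Großwendt et al. (2019) proved that Ward's method approximates the $k$-means optimum on the line within a constant factor. None of this excludes convergence to some population quantity. To our knowledge that question has remained open even for the uniform distribution on $[0,1]$.

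There is related work in probability. Khaniha and Baccelli (2025) study a different hierarchical algorithm on Poisson processes, using the descending chains of Häggström and Meester (1996) and Daley and Last (2005). Faggionato et al. (2012) obtain scaling limits for coalescence rules on the line that preserve a renewal structure. For linkage methods no such structure is available, because neighbouring clusters are dependent.

Here we answer the question in the negative for all three methods. For uniform data every limit law of a cut point has a bounded density, and Ward's method is not asymptotically optimal for its own objective. If a boundedly supported distribution has constant positive density on some interval, for instance one containing only uniform background noise, its hierarchy does not converge either. For positive Lipschitz densities, including Gaussian mixtures, a cut point cannot be localized to within $(\log n)^{-31}$.

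Section 2 illustrates the main obstacle and Section 3 fixes notation. Locality is proved in Section 4 and inconsistency in Section 5. Section 6 deals with smooth densities, and Section 7 lists what remains open.

## 2 An artificial data example

Let $x_i=i+\varepsilon i^2$ for $i=1,\dots,n=2^q$, with $\varepsilon>0$ tiny. All three methods form the pairs $\{1,2\},\{3,4\},\dots$, pair these in the same way, and end with a cut in the middle. Removing $x_1$ changes every pair. Thus one end of a data set can dictate the clusters everywhere, and we must exclude that random data organize themselves in this way after many merges.

The example also suggests how to do this. Removing $x_n$ changes only the last pair, so an arrangement that transmits influence in one direction blocks it in the other. For random data, reflection symmetry will then supply obstacles in both directions.

## 3 Basic definitions

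### 3.1 Linkage methods on the line

A *configuration* is a finite increasing sequence $(x_i)$ indexed by an interval of integers. *Gap* $g$ lies between points $g$ and $g+1$, and has *spacing* $e_g=x_{g+1}-x_g$. A *block* $A$ is an interval of indices, with size $|A|$ and mean $\bar x_A$. For blocks $A<B$, let $d(A,B)$ be one of
$$
\max_{i\in B}x_i-\min_{i\in A}x_i,\qquad 2(\bar x_B-\bar x_A),\qquad \Big\{\frac{16|A||B|}{|A|+|B|}(\bar x_B-\bar x_A)^2\Big\}^{1/3}.
$$
These are increasing functions of the complete linkage, average linkage and Ward criteria. One of them is fixed throughout.

For $A<B<C$ we have $d(A,C)>\min\{d(A,B),d(B,C)\}$. For Ward's method this holds because $d$ is an increasing function of $(\bar x_B-\bar x_A)/(|A|^{-1}+|B|^{-1})^{1/2}$, whose numerator is additive and whose denominator is strictly subadditive. Hence clusters are blocks and only adjacent clusters merge. A gap is *open* while it separates two clusters, and its *weight* is their dissimilarity. The algorithm repeatedly closes the open gap of least weight.

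All configurations are assumed *generic*: adjacent pairs of blocks with different unions have different dissimilarities. This excludes ties, and holds a.s. for samples from an atomless distribution. We use three elementary properties.

**P1** $d(A,B)$ increases when $A$ is extended to the left or $B$ to the right.

**P2** While a gap is open, the points on each side of it evolve as they would on their own.

**P3** $d$ is nondecreasing and positively homogeneous in the spacings, and invariant under reflection.

By P1, gaps close at increasing weights. The *state at time $t$* is the partition after all merges of weight at most $t$. A gap of current weight $w$ is open at all times before $w$.

Let $\psi(a,b)=a+b$ for complete and average linkage, and $\psi(a,b)=\{4ab(a+b)\}^{1/3}$ for Ward's method. Then $2\min(a,b)\le\psi(a,b)\le a+b$. For $\delta\ge1$, call a block $W$ *$(\ell,\delta)$-regular* if $|x_j-x_i-(j-i)|\le\delta$ for all $i<j$ in $W$ with $j-i\le\ell$. For consecutive blocks $A,B,C$ in such a $W$, with $|A|+|B|\le\ell$ and $|B|+|C|\le\ell$,
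$$
|d(A,B)-\psi(|A|,|B|)|\le2\delta, \tag{1}
$$
$$
|A|>|C|+4\delta\ \Longrightarrow\ d(A,B)>d(B,C), \tag{2}
$$
and (2) also holds with $A$ and $C$ exchanged. For complete linkage this is immediate. Otherwise use that $\bar x_B-\bar x_A$ is within $\delta$ of $(|A|+|B|)/2$. For Ward's method use also $|z^{2/3}-1|\le|z-1|$, and that $ab/(a+b)$ increases with $a$.

We call $W$ *$t$-regular* if $t\ge1000$, $|W|>21t$, and $W$ is $(20t,t/1000)$-regular.

### 3.2 Windows, walls and viable gaps

A *window* is a block $W$ whose spacings are i.i.d. standard exponential. An *extension* of $W$ is any configuration that contains $W$ with these spacings, including $W$ itself. A gap of $W$ is one with both of its points in $W$.

**Definition 1.** A gap of $W$ is a *$t$-wall* if it is open at time $t$ in every extension of $W$. Let $r(t)$ be the smallest size of a window that has a $t$-wall with probability at least $1/2$.

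A gap $g$ is *$(t,\rho)$-viable* if it is open at time $t$ in some extension of the window $(g-\rho,g+\rho]$. Let $p(t,\rho)$ be the probability of this event.

Walls play the role of the stabilization radii of Penrose and Yukich (2001). These events depend only on the spacings in the window concerned. They are measurable, being countable unions or intersections of semialgebraic sets. The function $r$ is nondecreasing, and it is finite because a sufficiently large spacing is a wall. The function $p$ is nonincreasing in both arguments. By P2, all extensions have the same state at time $t$ between two $t$-walls.

Splitting $W$ into subwindows, and using Chernoff's bound for $\delta\le\ell$, gives
$$
\Pr(W\text{ has no }t\text{-wall})\le2^{-\lfloor|W|/r(t)\rfloor},\tag{3}
$$
$$
\Pr(W\text{ is not }(\ell,\delta)\text{-regular})\le2|W|\ell\, e^{-\delta^2/(8\ell)}.\tag{4}
$$
Below, $K$ denotes absolute constants that may change from line to line.

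**Lemma 1.** *Let $A,B$ be adjacent blocks in a window, separated by gap $g$, with $|A|,|B|\ge4\rho$ for an integer $\rho\ge2$. Given all spacings other than the $e_l$ with $g+\rho<l\le g+2\rho$, the density of $d(A,B)$ at $w$ is at most $K\rho^{-1/2}(1+w/\rho)^{1/2}$.*

*Proof.* Let $\Lambda$ be $\max_Bx_i-\min_Ax_i$ for complete linkage and $\bar x_B-\bar x_A$ otherwise. Each of the $\rho$ free spacings enters $\Lambda$ linearly, with coefficient at least $1/2$. The conditional characteristic function of $\Lambda$ is therefore bounded in modulus by $(1+u^2/4)^{-\rho/2}\le(1+\rho u^2/8)^{-1}$. So its density is at most $\sqrt{2/\rho}$. For Ward's method, $w=d(A,B)$ satisfies $\partial\Lambda/\partial w=\frac38(w/H)^{1/2}$, where $H=|A||B|/(|A|+|B|)\ge2\rho$. ∎

## 4 Locality of the merging process

The aim of this section is to prove $r(t)=O(t)$. The first four lemmas are deterministic.

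**Lemma 2.** *Let $W$ be a $t$-regular block of a configuration. At time $t$, every cluster has at most $7t$ points in $W$, and every cluster contained in $W$ has between $t/5$ and $3t$ points.*

*Proof.* Put $\delta=t/1000$.

*Step A:* if $A,B\subset W$ are adjacent clusters at some time, with $|A|+|B|\le20t$, then
$$
|B|\le3|A|+16\delta. \tag{5}
$$
Say $A<B$. Let $B$ have been formed from $B_1<B_2$, and $B_1$ from $B_{11}<B_{12}$; the bound is easier if $B$ or $B_1$ is a singleton. Each of these merges had smaller weight than the neighbouring gaps at the time. By P1,
$$
d(B_1,B_2)<d(A,B_1),\qquad d(B_{11},B_{12})<\min\{d(A,B_{11}),\,d(B_{12},B_2)\}.
$$
By (2), $|B_2|$ and $|B_{12}|$ are at most $|A|+4\delta$, and $|B_{11}|\le|B_2|+4\delta$. Adding gives (5).

*Step B:* suppose a cluster inside $W$ with more than $3t$ points is formed by time $t$, and take the first one. By (1), its smaller part has at most $t/2+\delta$ points. By (5), its size is at most $2t+20\delta<3t$, a contradiction.

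*Step C:* suppose that by time $t$ a cluster has more than $7t$ points in $W$. Let $X\cup Y$, with $X<Y$, be the first such cluster. Both parts meet $W$. By Step B the cluster extends beyond $W$, say to the left. Since $|W|>21t$, both $Y$ and the next cluster $Z$ lie in $W$. Now $d(X\cap W,Y)<d(Y,Z)$, so (2) gives $|X\cap W|\le|Z|+4\delta$. Then $X\cup Y$ has at most $6t+4\delta$ points in $W$, a contradiction.

*Step D:* at time $t$, a cluster $A\subset W$ has a neighbour $B\subset W$, because $|W|>21t$. By (1) and (5), $t<d(A,B)\le4|A|+18\delta$. Hence $|A|\ge t/5$. ∎

Fix $\theta=1.01$ and an integer $J$ with $M=\theta^J\ge132$. In Lemmas 3–7, $h$ exceeds a large absolute constant, and
$$
t_j=\theta^jh\quad(0\le j\le J),\qquad T=Mh,\qquad\delta=h^{0.51}.
$$
A block $I$ with $|I|\ge100T$ is *good* if it is $(20T,\delta)$-regular. It is then $t$-regular for $h\le t\le T$. A gap of $I$ is *inner* if $I$ has at least $20T$ points on each side of it. By Lemma 2, at any such time $t$ the two clusters on each side of an open inner gap lie in $I$ and have sizes in $[t/5,3t]$.

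**Lemma 3.** *Let $I$ be good and $t=t_j$ with $j<J$. Let $u,v$ be inner gaps that are open at time $t$, with weights $w_u,w_v$ at that time.*

*(a) If both open neighbours of $u$ are inner and have weight larger than $w_u$, they are open at time $\theta t$.*

*(b) Suppose two extensions of $I$ coincide to the left of a gap $z$ that is open in both at time $t$. If $u<v<z$, the gaps $u,v$ are neighbours, and $w_u<w_v$, then one of $u,v$ is open in both extensions at time $\theta t$.*

*Proof.* For $a,a',b\in[t/5,3t]$ we have $\psi(a+a',b)\ge1.02\,\psi(a,b)$. Suppose a cluster next to an open inner gap grows after time $t$. By (1) and P1, the weight of that gap rises above $1.02(t-2\delta)-2\delta>\theta t$, so it is open at time $\theta t$.

Both claims are clear if $w_u>\theta t$, so assume $w_u\le\theta t$. In (a), $u$ closes at time $w_u$, before its neighbours, and the observation applies to them. In (b), $v$ is open in both extensions at time $w_u$, so they agree to the left of $v$ at that time. If $u$ has closed, a cluster next to $v$ has grown in both. Otherwise a cluster next to $u$ has grown in both. ∎

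A *run* is a sequence $g_1<\dots<g_m$ of consecutive open inner gaps whose weights are increasing or decreasing, at one of the times $t_j$ in some extension of $I$. Write $n_i=g_{i+1}-g_i$. By (2), $n_{i+2}\ge n_i-4\delta$ in an increasing run and $n_{i+2}\le n_i+4\delta$ in a decreasing run. A run is *flat* if $|n_{i+2}-n_i|\le h^{0.52}$ for $1\le i\le m-3$.

**Lemma 4.** *There is an absolute integer $K_1$ with the following property. Let $I$ be good and $m\ge4$. If an increasing run $G$ contains, as a subset, a decreasing run $G'$ with $K_1m$ gaps, then $G$ contains a flat run with $m$ gaps.*

*Proof.* Call the clusters of $G$ fine, with sizes $n_i$, and those of $G'$ coarse, with sizes $n'_q$. Let coarse cluster $q$ consist of $N_q$ fine ones. Then $1\le N_q\le15M$.

Suppose $N_{q+2}>N_q$. One can then shift the indices of the fine clusters in $q$ by an even number so that they fall within $q+2$, leaving one fine cluster there uncovered. The shift is bounded by a constant, so $n'_{q+2}\ge n'_q+h/5-K\delta$. This contradicts $n'_{q+2}\le n'_q+4\delta$.

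Hence $N_{q+2}\le N_q$ for all $q$, with strict inequality at most $30M$ times. If $K_1$ is large, there are $m+2$ consecutive values of $q$ with $N_{q+2}=N_q$. For each of the first $m$ of them put $N=N_q+N_{q+1}\le30M$. Coarse cluster $q+4$ is obtained from $q$ by shifting the fine indices by $2N$, so
$$
8\delta\ge n'_{q+4}-n'_q=\sum_{i\text{ in }q}\ \sum_{l=0}^{N-1}(n_{i+2l+2}-n_{i+2l}).
$$
There are at most $N^2$ terms, each at least $-4\delta$. Therefore $|n_{i+2}-n_i|\le(4N^2+8)\delta\le h^{0.52}$ for every fine cluster $i$ in these $m$ coarse clusters. ∎

Call a window $W$ *right-proof* if, for any two extensions that differ only to the right of $W$, some gap of $W$ is open at time $T$ in both. *Left-proof* is defined by reflection. The next lemma says that influence cannot cross a long stretch in both directions.

**Lemma 5.** *There is an absolute constant $K_2$ with the following property. Let $m\ge4$ and let $W$ consist of consecutive blocks $W^-,I,W^+$, with $|I|\ge K_2mh$. Suppose that $W^-$ and $W^+$ have $h$-walls, and that $I$ is good and has no flat run with $m$ gaps. Then $W$ is left-proof or right-proof.*

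*Proof.* Put $m_1=K_1m$ and $m_2=\lceil20JM\rceil m_1$. Choose $K_2$ so that $|I|\ge100Jm_2T$.

*Step A:* all extensions of $W$ agree on $I$ at time $h$. Thus the first and last open inner gaps $u_0,v_0$ are $t_0$-walls of $W$.

Suppose $u_j<v_j$ are inner $t_j$-walls, $j<J$, and that at time $t_j$ there is no run with $m_2$ gaps strictly between them. The first $2m_2$ open gaps after $u_j$ then include one whose weight is below that of both neighbours. The same holds for the last $2m_2$ before $v_j$. These weights are common to all extensions, so Lemma 3(a) yields $t_{j+1}$-walls $u_{j+1},v_{j+1}$ between $u_j$ and $v_j$, within $6m_2T$ of them respectively. The size of $I$ leaves room for $J$ such steps.

If all $J$ steps succeed, $W$ has a $T$-wall and the conclusion holds. Otherwise, at some time $t_j$ there is a run $G$ with $m_2$ gaps that is common to all extensions of $W$. By reflection we may take it to be increasing.

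*Step B:* take two extensions that differ only to the right of $W$, and let $z_j=\max G$. Suppose $z_l\in G$ is open in both at time $t_l$, where $j\le l<J$, and that $z_l\ge z_j-3(l-j)m_1T$. The span of $G$ is at least $(m_2-1)h/5>3Jm_1T$. Hence the $m_1$ open gaps immediately to the left of $z_l$ lie within that span, and so belong to $G$.

By Lemma 4 their weights cannot be decreasing. Lemma 3(b) therefore shows that one of them, $z_{l+1}$, is open in both extensions at time $t_{l+1}$. Also $z_{l+1}\ge z_l-3m_1T$. By induction we reach $z_J$, so $W$ is right-proof. ∎

Flat runs are controlled by a first moment argument. Its factorial gain is the one used for descending chains by Häggström and Meester (1996) and Daley and Last (2005). Put $p_h=p(h,\lfloor h/20\rfloor)$.

**Lemma 6.** *For $m\ge4$, the probability that a window $I$ is good and has a flat run with $m$ gaps is at most*
$$
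K|I|h^2\Big(Kp_hh^{0.52}\min\{1,\sqrt h/m\}\Big)^{m-3}. \tag{6}
$$

*Proof.* There are at most $|I|(3T)^2(3h^{0.52})^{m-3}$ flat sequences $g_1<\dots<g_m$ of inner gaps with all $n_i\in[h/5,3T]$. Fix one, and put $\rho=\lfloor h/20\rfloor$. If it is a run and $I$ is good, then all $g_i$ are $(h,\rho)$-viable. In addition, the numbers
$$
w_i=d\big((g_{i-1},g_i],(g_i,g_{i+1}]\big),\qquad 2\le i\le m-1,
$$
are monotone and lie in $[0,7T]$.

The viability events concern disjoint windows, so they hold together with probability $p_h^m$. Let $Z_i$ be the set of spacings $e_l$ with $g_i+\rho<l\le g_i+2\rho$. Condition on all spacings outside $Z_2,\dots,Z_{m-1}$. This determines the viability events.

The weights $w_2,\dots,w_{i-1}$ do not depend on $Z_i$. Successive applications of Lemma 1 therefore bound the conditional joint density of the weights on $[0,7T]^{m-2}$ by $(K/\sqrt h)^{m-2}$. The monotone vectors in this cube have volume $2(7T)^{m-2}/(m-2)!$. So the conditional probability is at most $\min\{1,2(K\sqrt h/m)^{m-2}\}$. Summing over the sequences gives (6). ∎

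**Lemma 7.** *Let $a\ge1$, and let $m=m(h)\ge4$ be integers with $m=O(h^{a-1})$. If (6) tends to zero for $|I|=\lceil K_2mh\rceil$, then $r(h)=O(h^a)$.*

*Proof.* Take $W$ as in Lemma 5 with $|W^\pm|=3r(h)$. By (3), (4) and Lemma 6, the hypotheses of Lemma 5 hold with probability at least $1/2$ for large $h$. By reflection symmetry, $W$ is left-proof with probability at least $1/4$, and likewise right-proof.

Let $H$ consist of eleven consecutive windows of this size. Consider the event that one of the first five is left-proof, one of the last five is right-proof, and the sixth has a good middle block $I$. For large $h$ its probability is at least $0.9\,(1-(3/4)^5)^2>1/2$.

On this event, take any extension of $H$. First delete its points to the right of $H$, then those to the left. By P2, neither deletion changes the state at time $T$ in the sixth window. That window has an open gap by Lemma 2, and this gap is thus a $T$-wall of $H$. Hence
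$$
r(Mh)\le66\,r(h)+11|I|\le\tfrac M2\,r(h)+O(h^a).
$$
Divide by $(Mh)^a$, iterate, and use that $r$ is nondecreasing. ∎

Conversely, bounds on $r$ give bounds on $p$.

**Lemma 8.** *(a) If $r(s)=O(s^a)$ with $a\ge1$, then $p_h=O(h^{-b})$ for $0<b<1/a$.*

*(b) If $r(s)=O(s)$, then $p(t,\rho)\le K/\min(t,\rho)$.*

*Proof.* Take consecutive windows $V^-,V,V^+$ of size $\ell=\lfloor\rho/2\rfloor$. Let $Z$ be the number of $(t,\rho)$-viable gaps of $V$. By stationarity, $\mathrm EZ=(\ell-1)p(t,\rho)$.

Let $1000\le s\le t$ and $21s<\ell$. Suppose that $V^-$ and $V^+$ have $s$-walls and that $V$ is $s$-regular. The window defining viability of a gap of $V$ contains all three windows. So every viable gap is open in the common state at time $s$, and Lemma 2 gives $Z\le6\ell/s$. By (3) and (4),
$$
\Pr(Z>6\ell/s)\le4\cdot2^{-\ell/r(s)}+K\ell s\,e^{-s/K}.
$$
For (a), take $t=h$, $\rho=\lfloor h/20\rfloor$ and $s=h^b$, and use $Z\le\ell$.

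For (b), monotonicity allows us to assume that $t=\rho$ is large. Taking $s=6\ell/y$ gives $\Pr(Z>y)\le4\cdot2^{-y/K}+\ell^{-2}$ for $200\le y\le\sqrt\ell$. Together with $Z\le\ell$ this yields $\mathrm EZ\le K$. ∎

**Theorem 1 (Locality).** *For all $t\ge1$ and integers $\rho\ge1$,*
$$
r(t)\le Kt,\qquad p(t,\rho)\le K/\min(t,\rho).
$$

*Proof.* We apply Lemma 7 three times.

*Step A:* use $p_h\le1$ and $m=\lceil h^{1.03}\rceil$. The bracket in (6) is $O(h^{-0.01})$, so $r(h)=O(h^{2.03})$.

*Step B:* Lemma 8(a) now gives $p_h=O(h^{-0.49})$. With $m=\lceil h^{0.54}\rceil$ the bracket is again $O(h^{-0.01})$, so $r(h)=O(h^{1.54})$.

*Step C:* Lemma 8(a) now gives $p_h=O(h^{-0.62})$. With $m=40$, (6) is $O(h^{3-3.7})$, so $r(h)=O(h)$.

Lemma 8(b) gives the bound on $p$. ∎

## 5 Inconsistency

Let $X_1,\dots,X_n$ be i.i.d. from $P$. The *cuts* of the $k$-cluster partition are the $k-1$ gaps that close last. Let $c_{n,k}\in\mathbb R^{k-1}$ be the ordered vector of their midpoints, the *cut points*. A *limit law* is a weak limit of the distribution of $c_{n,k}$ along a subsequence, with $k$ fixed. We use the following assumptions.

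**A0** $P$ has no atoms.

**A1** $P$ has a constant positive density on an interval $(\alpha,\beta)$.

**A2** $P$ has bounded support.

**Remark 1.** The distributions satisfying A0–A2 are dense in total variation among those satisfying A0. To see this, truncate $P$ and replace it by a small constant density on a short interval.

If $y_1<y_2<\dots$ are partial sums of standard exponentials, then $(y_i/y_{N+1})_{i\le N}$ are uniform order statistics. By P3, rescaling does not change the order of merges. A uniform sample can therefore be treated as a window.

**Lemma 9.** *Let $W=\{1,\dots,N\}$ be a window and $2\le k\le N/\log^2N$. The probability that gap $i$ is a cut of the $k$-cluster partition of some extension of $W$ is at most*
$$
K\Big(\frac kN+\frac1{\min(i,N-i)}\Big).
$$

*Proof.* We may assume $N$ is large. Put $t=N/(22k)$. By (4), $W$ is $t$-regular with probability at least $1-1/N$. In that case, by Lemma 2, every extension has at least $N/(7t)>k$ clusters at time $t$. All cuts are then open at time $t$, so gap $i$ can be a cut only if it is $(t,\min(i,N-i))$-viable. Apply Theorem 1. ∎

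**Theorem 2 (Uniform data).** *Let $P$ be uniform on $[0,1]$. For $2\le k\le n/\log^2n$ and every $i$,*
$$
\Pr(\text{the $k$-cluster partition separates }X_{(i)}\text{ from }X_{(i+1)})\le Kk/n.
$$
*For fixed $k\ge2$, every coordinate of every limit law has a density bounded by $Kk$.*

*Proof.* On the regularity event in the proof of Lemma 9, all clusters at time $t$ have at least $t/5$ points. Every cut $i$ then satisfies $\min(i,n-i)\ge n/(110k)$, and the first claim follows from Lemma 9.

With probability tending to one, the gaps that meet a given interval $\Delta$ lie in a deterministic range of $n|\Delta|+o(n)$ indices. Summing over this range gives the second claim. ∎

The order $k/n$ is best possible, since the $n-1$ probabilities sum to $k-1$.

**Corollary 1.** *Let $P$ be uniform on $[0,1]$ and $k\ge2$. Let $\mathrm{SS}_n$ be the within-cluster sum of squares of Ward's $k$-cluster partition, and $\mathrm{SS}_n^*$ the $k$-means minimum. Then*
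$$
\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\Pr\big(\mathrm{SS}_n\le(1+\varepsilon)\mathrm{SS}_n^*\big)=0.
$$

*Proof.* Uniformly over partitions of $[0,1]$ into intervals of lengths $l_1,\dots,l_k$, the sum of squares divided by $n$ converges in probability to $\sum l_j^3/12$. This is minimized only by equal lengths. Near-optimality thus forces the first cut point to be near $1/k$, and Theorem 2 applies. ∎

**Theorem 3 (Inconsistency).** *Assume A0 and A1.*

*(a) For $k\ge2$ and a closed interval $\Delta\subset(\alpha,\beta)$ at distance $\eta$ from $\{\alpha,\beta\}$,*
$$
\limsup_{n\to\infty}\Pr(\text{a cut point lies in }\Delta)\le K|\Delta|\Big(\frac k{\beta-\alpha}+\frac1\eta\Big).
$$

*(b) Assume also A2. There is $k_0=k_0(P)$ such that for $k\ge k_0$ no limit law has an atom. If $c'_{n,k}$ is computed from an independent sample, then*
$$
\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\Pr(\|c_{n,k}-c'_{n,k}\|\le\varepsilon)=0.
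$$

*Proof.* Condition on the number $N$ of observations in $(\alpha,\beta)$ and on the remaining observations. After multiplication by $y_{N+1}/(\beta-\alpha)$, the sample is an extension of a window of size $N$. With probability tending to one, the gaps that meet $\Delta$ lie in a fixed range of $N|\Delta|/(\beta-\alpha)+o(N)$ indices, at distance $N\eta/(\beta-\alpha)-o(N)$ or more from the ends. Summing the bound of Lemma 9 proves (a).

For (b), put $t=N/100$. With probability tending to one, the middle third of the window is $t$-regular, and so contains an open gap at time $t$. Also $t\ge\kappa n$ and the rescaled sample has range at most $n/\kappa$, for a constant $\kappa=\kappa(P)>0$.

Adjacent clusters at time $t$ satisfy
$$
t<d(A,B)\le2\big(|A|+|B|+\operatorname{diam}(A\cup B)\big).
$$
Summing over disjoint adjacent pairs shows that their number is bounded, so there are at most $k_0(P)$ clusters. For $k\ge k_0$, all gaps open at time $t$ are therefore cuts. Under any limit law, some coordinate thus lies in the closed middle third of $(\alpha,\beta)$ almost surely. By (a), no coordinate has an atom there, so the law has no atoms.

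If the last display of the theorem failed, tightness would give a limit law $\mu$ for which $\mu\otimes\mu$ charges the diagonal. Such a $\mu$ has an atom. ∎

## 6 Smooth densities

We now replace A1 by the following assumption.

**A3** $P$ has a positive Lipschitz density $f$ on an open interval $U$.

The sample will be compared with a window built from the same exponential variables. The two may perform their merges in different orders. This is handled by the reducibility property familiar from nearest neighbour chain algorithms (Murtagh, 1983), which we need in the following form.

**Lemma 10.** *Suppose a partition is reached from the singletons by successively closing gaps whose current weight is below that of their open neighbours. If a gap remains open and has weight $w$, then the ordinary algorithm leaves it open at all times before $w$.*

*Proof.* Consider a partition and such a gap $u$, of weight $w_u$. Started from this partition, the algorithm closes $u$ at time $w_u$, before its neighbours. Closing $u$ at the outset raises only the weights of these neighbours, which exceed $w_u$ anyway. It therefore leaves the closing times of all other gaps unchanged. Use induction and P1. ∎

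**Theorem 4 (No polynomial rate).** *Assume A0 and A3, and fix $k\ge2$. For every deterministic sequence $(z_n)$ in a compact subset of $U$,*
$$
\Pr\big(\text{a cut point lies within }(\log n)^{-31}\text{ of }z_n\big)\to0.
$$

*Proof.* Implied constants may depend on $P$, $k$ and the compact set. Put $L=\log n$ and $R=\lceil n/L^{30}\rceil$.

*Step A: coupling.* Let $F$ and $Q$ be the distribution and quantile functions of $P$, and put $y_0=0$. Represent the rescaled sample as
$$
x_i=f(z_n)\,y_{n+1}\,Q(y_i/y_{n+1}).
$$
Write $d^x,d^y$ for the dissimilarities of the two configurations. By Chernoff's bound, with probability tending to one,
$$
|y_j-y_i-(j-i)|\le L^2\sqrt{j-i}\qquad(0\le i<j\le n+1). \tag{7}
$$
We work on this event. Let $W$ be a block of $R$ indices centred at $nF(z_n)$. Put $s_0=20\lceil L^5\rceil$ and $s_j=2^js_0$ for $j\le j^*$, where $j^*$ is the last index with $s_j\le R/(1000k)$.

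The derivative $Q'=1/(f\circ Q)$ is locally Lipschitz on $F(U)$. So in $W$ the ratio of an $x$-spacing to the corresponding $y$-spacing is $1+o(1)$, and it varies by $O(s_j/n)$ over any $9s_j$ consecutive gaps. Hence $W$ is $s_j$-regular for $x$, for every $j\le j^*$. By P3, $d^x=(1+o(1))d^y$ in $W$.

Moreover, let $A,B,C\subset W$ be consecutive blocks with at most $3s_j$ points each. Then $d^x$ and $d^y$ order the pairs $(A,B)$ and $(B,C)$ in the same way, unless
$$
|d^y(A,B)-d^y(B,C)|\le\gamma s_j^2/n, \tag{8}
$$
where $\gamma$ is a constant.

*Step B: near ties.* Call such a triple *bad at level $0$* if it satisfies (8) with $j=0$. For $j\ge1$, call it *bad at level $j$* if it satisfies (8), its blocks have at least $s_{j-1}/5$ points each, and its four bounding gaps are $(s_{j-1}/2,s_{j-1}/20)$-viable for $y$.

At level $0$ there are $O(Rs_0^3)$ triples. Condition on all spacings except the one between $B$ and $C$. The form $\Lambda$ in the proof of Lemma 1, taken for $B$ and $C$, then has density at most $1$. So $d^y(B,C)$ has density $O(\sqrt{s_0})$ on the range $[0,O(s_0)]$ allowed by (7). The expected number of bad triples on the event (7) is $O(Rs_0^{11/2}/n)=o(1)$.

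At level $j\ge1$ put $s=s_j$. There are $O(Rs^2)$ choices of $A$ and $B$. On the relevant range, the derivative of $\psi$ in either argument is bounded below. Hence (1), (7) and (8) leave $O(L^2\sqrt s+s^2/n)$ choices of $C$. By Theorem 1, the four independent viability events have joint probability $O(s^{-4})$. Given them, Lemma 1 applied to $B,C$ bounds the probability of (7) and (8) by $O(\min\{1,s^{3/2}/n\})$. The product of these four factors is $O(RL^2/n)=O(L^{-28})$.

There are $O(L)$ levels. We may therefore assume that there are no bad triples.

*Step C: transfer.* Let $W_j$ be the set of gaps with at least $100s_j$ points of $W$ on each side. We show by induction on $j$ that a gap $g\in W_j$ which is open for $x$ at time $s_j$ is $(s_j/2,s_j/20)$-viable for $y$.

Let $u<g<v$ be its open neighbours at that time. By Lemma 2, $(u,v]$ contains $(g-s_j/20,g+s_j/20]$, and $[u,v]\subset W_l$ for all $l<j$. Consider a merge of $x$ inside $(u,v]$ at a time in $(s_{l-1},s_l]$, where $0\le l\le j$ and $s_{-1}=0$. Compare its gap with a neighbouring open gap inside that block.

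By Lemma 2 and the induction hypothesis, the three clusters involved meet the size and viability conditions of level $l$. They are not bad, so the gap being closed also has the smaller $d^y$-weight. Thus Lemma 10 applies to $y$ restricted to $(u,v]$. The $d^x$-weight of $g$ exceeds $s_j$, so its $d^y$-weight exceeds $s_j/2$. Hence $g$ is open at time $s_j/2$ in this restriction of $y$, which proves the claim.

*Step D: conclusion.* At time $s_{j^*}\ge R/(2000k)$ there are more than $k$ clusters, by Lemma 2. So all cuts are open at that time. By (7), a cut point within $L^{-31}$ of $z_n$ belongs to one of $O(n/L^{31})$ fixed gaps, all in $W_{j^*}$. By Step C that gap is viable, and by Theorem 1 each of these gaps is viable with probability $O(1/R)$. The total probability is $O(1/L)$. ∎

## 7 Concluding Remarks

Complete linkage, average linkage and Ward's method do not in general estimate a population hierarchy. For uniform data this already affects the split into two clusters, although the $k$-means optimum is unique and consistently estimable. Under the assumptions of Theorem 3(b), two independent analyses of the same population continue to disagree however large the samples are. For positive Lipschitz densities, the root-$n$ behaviour that Pollard (1982) established for $k$-means is impossible for these cut points.

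Three questions are left open. Theorem 4 does not exclude convergence at a logarithmic or slower rate for a smooth nonconstant density, although we expect no convergence at all. Theorem 2 shows that all limit laws are spread out, but not that there is only one. Finally, the proof of Lemma 5 uses the order of the line, so distributions with a density in higher dimensions will need a different argument.
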